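\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\uA}{\mathbf{A}}
\newcommand{\uc}{\mathbf{c}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uR}{\mathbf{R}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\homega}{\hat{\omega}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[Parametric geometry of numbers on the Cantor set]%
  {Parametric geometry of numbers\\ on the middle third Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, D.~Roy and J.~Schleischitz asked whether parametric geometry
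of numbers changes when the coordinates of the points are confined to a
Cantor set. For the middle third set $C$, we show that every
$(n+1)$-system is followed on $[0,Q]$, within $O(Q^{2/3})$, by the
successive minima of a point of $C^n$. We deduce that the minima of any
totally irrational point of $\bR^n$ are reproduced, to first order, by a
single point of $C^n$ outside a set of parameters of logarithmic density
zero. We also deduce that the joint spectrum of the $n$ ordinary
exponents of approximation, and that of the $n$ uniform exponents, are
the same on $C^n$ as on $\bR^n$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{intro}

Let $n\ge 1$ be an integer and let $C$ be the middle third Cantor set,
made of the numbers $(0.d_1d_2\dots)_3$ with all digits $d_i$ in
$\{0,2\}$. We write $\|\ \|$ for the maximum norm and take logarithms in
base $3$. To a point $\xi\in\bR^n$ and a parameter $q\ge0$, we attach
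the norm
\[
 \|\ux\|_{\xi,q}=\max\big\{\|\ux'\|,\ 3^q|x_0+\ux'\cdot\xi|\big\}
 \qquad \big(\ux=(x_0,\ux')\in\bR\times\bR^n\big),
\]
and we denote by $\uL_\xi(q)=(L_{\xi,1}(q),\dots,L_{\xi,n+1}(q))$ the
logarithms of the successive minima of $\bZ^{n+1}$ for that norm. The
parametric geometry of numbers of W.~M.~Schmidt and L.~Summerer
\cite{SS2013} compares the maps $\uL_\xi$ with combinatorial models. An
\emph{$(n+1)$-system}, or \emph{system} for short, is a continuous
piecewise linear map $\uP=(P_1,\dots,P_{n+1})$ from $[0,\infty)$ to
$\bR^{n+1}$ such that
\begin{itemize}
 \item[(S1)] $0\le P_1(q)\le\cdots\le P_{n+1}(q)$ and
   $P_1(q)+\cdots+P_{n+1}(q)=q$;
 \item[(S2)] on each linear piece, one component has slope $1$ and the
   others are constant;
 \item[(S3)] if the slope $1$ passes from $P_r$ to $P_s$ at a point $q$,
   then $P_s(q)\le P_r(q)$.
\end{itemize}
By a theorem of D.~Roy \cite[Theorems 8.1 and 8.2]{Ro2015}, the maps
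$\uL_\xi$ and the systems are the same modulo bounded functions (see
\cite[\S1]{RW2017} for this formulation). The base of the logarithm
plays no role, because $q\mapsto\rho\uP(q/\rho)$ is a system for each
system $\uP$ and each $\rho>0$.

The map $\uL_\xi$ determines the ordinary exponents $\omega_j(\xi)$ and
the uniform exponents $\homega_j(\xi)$ of approximation to $\xi$ by
rational affine subspaces of dimension $j=0,\dots,n-1$ (see
\cite{La2009,Ro2016}). The case $j=0$ is simultaneous approximation, and
the case $j=n-1$ is that of one linear form. If we put
$\sigma_j(\uv)=v_1+\cdots+v_j$, then \cite[Proposition 3.1]{Ro2016}
gives, for $1\le j\le n$,
\begin{equation}
 \label{eq:exponents}
 \frac{1}{1+\omega_{n-j}(\xi)}
   =\liminf_{q\to\infty}\frac{\sigma_j(\uL_\xi(q))}{q},
 \quad
 \frac{1}{1+\homega_{n-j}(\xi)}
   =\limsup_{q\to\infty}\frac{\sigma_j(\uL_\xi(q))}{q}.
\end{equation}
Thus these exponents depend only on the set $F(\xi)$ of limit points of
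$\uL_\xi(q)/q$ as $q\to\infty$. We say that $\xi$ is \emph{totally
irrational} if $1,\xi_1,\dots,\xi_n$ are linearly independent over $\bQ$
or, equivalently, if $L_{\xi,1}$ is unbounded.

The study of rational approximation on $C$ goes back to K.~Mahler
\cite{Ma1984}. Following J.~Levesley, C.~Salp and S.~Velani
\cite{LSV2007}, Y.~Bugeaud \cite{Bu2008} showed that $C$ contains numbers
of each irrationality exponent. For $n\ge2$, the results that we know of
concern one exponent at a time. For example, D.~Kleinbock,
N.~Moshchevitin and B.~Weiss \cite{KMW2021} constructed totally
irrational singular vectors on products of Cantor sets, J.~Schleischitz
found that $\homega_0$ takes each value in $[1/n,1]$ on $C^n$ (see
\cite[\S1]{Sc2022}), and Y.~He and L.~Liao \cite{HL2026} computed the
dimension of the set of $\tau$-approximable points of a self-similar set
for $\tau$ close to $1/n$. In \cite{RS2018}, Roy and Schleischitz
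explain that their work was motivated by a much broader question: does
the whole of parametric geometry of numbers carry over to $C^n$? They
leave it open even for $n=1$. Our first result says that it does, in each
dimension and on each finite range, with a power saving in the error.

\begin{theorem}
 \label{thm:finite}
There is a constant $c=c(n)$ with the following property. For each
$(n+1)$-system $\uP$ and each $Q\ge1$, there exists $\xi\in C^n$ such
that
\[
 \|\uL_\xi(q)-\uP(q)\|\le c\,Q^{2/3} \qquad (0\le q\le Q).
\]
\end{theorem}

By concatenating the digits of such points, we obtain results on the
whole half-line. Recall that a set $E\subseteq[1,\infty)$ has
\emph{logarithmic density zero} if $\int_{E\cap[1,Q]}dq/q=o(\log Q)$.

\begin{theorem}
 \label{thm:global}
Let $\theta\in\bR^n$ be totally irrational. For each of the following
conditions, there is a totally irrational point $\xi\in C^n$ which
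satisfies it.
\begin{itemize}
 \item[(i)] We have $\omega_j(\xi)=\omega_j(\theta)$ for
  $j=0,\dots,n-1$, and $\uL_\xi(q)=\uL_\theta(q)+o(q)$ as $q\to\infty$
  outside a set of logarithmic density zero.
 \item[(ii)] We have $\homega_j(\xi)=\homega_j(\theta)$ for
  $j=0,\dots,n-1$.
 \item[(iii)] We have $F(\xi)=F(\theta)$, provided that
  $\homega_{n-1}(\theta)=n$.
\end{itemize}
\end{theorem}

In particular, neither the joint spectrum of
$(\omega_0,\dots,\omega_{n-1})$ nor that of
$(\homega_0,\dots,\homega_{n-1})$ shrinks when $\bR^n$ is replaced by
$C^n$. The proof needs no description of these spectra. The first one is
known: by \cite[Theorems 2.2 and 2.3]{Ro2016}, it consists of the points
of $[0,\infty]^n$ with
\[
 \omega_0\ge\frac1n
 \et
 \frac{j\omega_j}{\omega_j+j+1}\le\omega_{j-1}
   \le\frac{(n-j)\omega_j-1}{n-j+1}
 \quad(1\le j\le n-1).
\]
So the transference inequalities of Schmidt and Laurent are the only
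constraints on the ordinary exponents of a point of $C^n$. For $n=1$,
this is Bugeaud's result. Part (iii) shows further that, among the
points whose uniform exponent $\homega_{n-1}$ takes its generic value,
every family of exponents defined through $F(\xi)$ has the same spectrum
on $C^n$ as on $\bR^n$.

To prove Theorem \ref{thm:finite}, we first realize a discretized system
by power series with small integer coefficients, evaluated at a power of
$1/3$. This step is an explicit variant of the construction of Roy and
M.~Waldschmidt over function fields \cite{RW2017}, and such evaluations
are familiar from \cite{PS1992,Bu2008}. The resulting point has few
non-zero terms but no reason to lie in $C^n$. The main observation is
that, after doubling it, we can move it into $C^n$ by adding a rational
point of small height, up to a negligible tail. This hardly affects its
minima. For Theorem \ref{thm:global}, we also insert random digits. The
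estimate that we need for them is in the spirit of the non-divergence
results of \cite{KLW2004}, and we prove it directly.

Note that we do not decide the strict form of the question in
\cite{RS2018}, which asks for a bounded error. We also do not know
whether the exceptional set in (i) can be removed, nor whether the
ordinary and uniform exponents can always be preserved at the same time.
Finally, we rely on a digital form of Steinhaus's equality
$C-C=[-1,1]$, so the argument does not apply to missing digit sets of
small dimension.

\section{Proof of the first theorem}
\label{sec:finite}

All implied constants depend only on $n$. The components of $\uL_\xi$
are non-negative, non-decreasing and $1$-Lipschitz. The unit ball of
$\|\ \|_{\xi,q}$ has volume $2^{n+1}3^{-q}$, so Minkowski's second
theorem yields
\begin{equation}
 \label{eq:Minkowski}
 \sigma_{n+1}(\uL_\xi(q))=q+O(1).
\end{equation}
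When $\xi$ is clear from the context, we write
$\ell(\ux)=x_0+\ux'\cdot\xi$. We first record two ways of changing a
point at little cost.

\begin{lemma}
\label{lemma:stable}
Let $\xi,\eta\in\bR^n$.
\begin{itemize}
 \item[(i)] If $\|\xi-\eta\|\le3^{-Q}$, then $\uL_\xi=\uL_\eta+O(1)$ on
  $[0,Q]$.
 \item[(ii)] If $d_1\xi-d_2\eta\in\bZ^n$ for positive integers
  $d_1,d_2$, then $\|\uL_\xi-\uL_\eta\|\le\log\max\{d_1,d_2\}$ on
  $[0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), the two norms differ by a factor of at most $n+1$ when
$q\le Q$. In case (ii), put $\uA=d_1\xi-d_2\eta$. The map sending $\ux$
to $\uy=(d_1x_0+\ux'\cdot\uA,\,d_2\ux')$ is an injective endomorphism of
$\bZ^{n+1}$ with $y_0+\uy'\cdot\eta=d_1(x_0+\ux'\cdot\xi)$. Thus
$\|\uy\|_{\eta,q}\le\max\{d_1,d_2\}\|\ux\|_{\xi,q}$, and we conclude by
symmetry.
\end{proof}

The next lemma replaces a system by a walk on integer points.

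\begin{lemma}
\label{lemma:walk}
Let $\uP$ be a system. For $j\ge0$, there are points
$\up^{(j)}=(p^{(j)}_0,\dots,p^{(j)}_n)\in\bZ^{n+1}$ and indices
$i_j\in\{0,\dots,n\}$, starting with $\up^{(0)}=0$ and $i_0=0$, such that
\begin{itemize}
 \item[(i)] $p^{(j)}_{i_j}\le p^{(j)}_0$;
 \item[(ii)] $\up^{(j+1)}$ is obtained from $\up^{(j)}$ by exchanging
  the coordinates of indices $0$ and $i_j$, and then adding $1$ to the
  coordinate of index $0$;
 \item[(iii)] once put in non-decreasing order, the coordinates of
  $\up^{(j)}$ are those of $\uP(j)$ up to $O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q>0$, let $h(q)$ be the value at $q$ of the component of $\uP$ that
has slope $1$ to the left of $q$. The function $h$ is left continuous
and piecewise linear with slope $1$. By (S3), all its jumps go downward.
Let $t_1<t_2<\cdots$ be the points where $h$ is an integer, and put
$t_0=0$. The point $\lfloor\uP(q)\rfloor$ formed by the integer parts of
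the components changes only at $t_1,t_2,\dots$, and at $t_j$ a single
coordinate goes from $h(t_j)-1$ to $h(t_j)$. So the coordinates of
$\lfloor\uP(t_j)\rfloor$ sum to $j$. This gives $j\le t_j<j+n+1$ and
$\lfloor\uP(t_j)\rfloor=\uP(j)+O(1)$.

For $j\ge1$, we have $h(t_{j+1})-1\le h(t_j)$, since otherwise $h$ would
take the value $h(t_j)+1$ strictly between $t_j$ and $t_{j+1}$. We now
define $\up^{(j)}$ recursively as a rearrangement of
$\lfloor\uP(t_j)\rfloor$: we choose $i_j$ with
$p^{(j)}_{i_j}=h(t_{j+1})-1$, taking $i_0=0$, and apply (ii). Then
$p_0^{(j)}=h(t_j)$ for $j\ge1$, and (i) follows.
\end{proof}

We realize this walk by a multidimensional continued fraction.

\begin{lemma}
\label{lemma:series}
Let $\uP$ be a system and let $J\ge1$, $m\ge2$ be integers. There are
points $\uc_k\in\bZ^n$ with $\|\uc_k\|\le2\cdot4^k$ such that
$\xi=\sum_{k\ge1}3^{-mk}\uc_k$ satisfies
\[
 \uL_\xi(q)=\uP(q)+O(m+J) \qquad (0\le q\le Jm).
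\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:walk} to the system $q\mapsto\uP(mq)/m$. Let
$\ue_1,\dots,\ue_n$ be the standard basis of $\bZ^n$. We define
$n$-tuples $f^{(J)},\dots,f^{(0)}$ of rational functions of a variable
$t$ by $f^{(J)}=0$ and
\begin{equation}
 \label{eq:recursion}
 f^{(j)}=
 \begin{cases}
  tf^{(j+1)} &\text{if $i_j=0$,}\\[3pt]
  \ue_i+\dfrac{tf^{(j+1)}}{1-tf_i^{(j+1)}} &\text{if $i_j=i\neq0$.}
 \end{cases}
\end{equation}
By descending induction, each $f^{(j)}$ has integer Taylor coefficients
and is holomorphic with $\|f^{(j)}\|\le2$ on the disk $|t|\le1/4$. As
$i_0=0$, we may write $f^{(0)}=\sum_{k\ge1}\uc_kt^k$, and Cauchy's
inequalities give $\|\uc_k\|\le2\cdot4^k$. From now on, we put $T=3^m$
and evaluate these functions at $t=1/T$, so that $\xi=f^{(0)}$.

We claim that, for $j=0,\dots,J$, there are a basis
$\ux_0,\dots,\ux_n$ of $\bZ^{n+1}$ and a real number $\lambda$ with
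$|\lambda|\le2^j$ such that, writing $p_k=p_k^{(j)}$ and
$z_k=T^{j-p_k}\ell(\ux_k)$, we have
\begin{equation}
 \label{eq:basis}
 \|\ux_k\|\le2^jT^{p_k}\quad(0\le k\le n)
 \et
 (z_0,\dots,z_n)=\lambda\,(1,f^{(j)}).
\end{equation}
For $j=0$, we take the standard basis and $\lambda=1$. Suppose that the
claim holds for some $j<J$. If $i_j=0$, we keep the basis and $\lambda$.
Then $z_0$ is unchanged while $z_1,\dots,z_n$ are multiplied by $T$, as
needed. If $i_j=i\neq0$, we replace the pair $(\ux_0,\ux_i)$ by
\[
 \big(\ux_i,\ T^{p_0-p_i}\ux_i-\ux_0\big).
\]
This gives a basis of $\bZ^{n+1}$ because $p_i\le p_0$. The pair
$(p_0,p_i)$ becomes $(p_i+1,p_0)$, so the bounds on the norms hold for
$j+1$. By \eqref{eq:recursion}, the new value of $z_0$ is
\[
 z_i=\lambda f_i^{(j)}=\lambda'
 \quad\text{where}\quad
 \lambda'=\frac{\lambda}{1-tf_i^{(j+1)}},
\]
and the new value of $(z_1,\dots,z_n)$ is
$T\lambda(f^{(j)}-\ue_i)=\lambda'f^{(j+1)}$. As
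$|\lambda'|\le2|\lambda|$, the claim follows.

From \eqref{eq:basis} we get $\|\ux_k\|_{\xi,jm}\le2^{j+1}T^{p_k}$ for
each $k$. So, by Lemma \ref{lemma:walk}\,(iii), each coordinate of
$\uL_\xi(jm)-\uP(jm)$ is bounded above by $O(m+J)$. Their sum is $O(1)$
by \eqref{eq:Minkowski}, so they are also bounded below by $-O(m+J)$.
This proves the estimate at the points $q=jm$. It extends to $[0,Jm]$
because both maps are $1$-Lipschitz.
\end{proof}

We now come to the step that produces points of $C^n$. The terms of the
series are spaced $m$ digits apart. We lay them over a periodic word
whose period is a little shorter than $m$, so that each of them falls on
a different part of the period, prepared to receive it.

\begin{lemma}
\label{lemma:absorb}
Let $J,r\ge1$ be integers, let $m=(J+1)r$, and let
$\uc_1,\dots,\uc_J\in\bZ^n$ have norm at most $(3^r-1)/2$. Then there
exists $\uA\in\bZ^n$ such that
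\[
 \frac{\uA}{3^{Jr}-1}+2\sum_{k=1}^J3^{-mk}\uc_k\in C^n.
\]
\end{lemma}

\begin{proof}
We may treat the coordinates separately, so assume that $n=1$. Each
$\uc_k$ can be written as $\sum_{i=0}^{r-1}\epsilon_i3^i$ with
$\epsilon_i\in\{-1,0,1\}$. Hence $2\uc_k=(w_k)_3-(v_k)_3$ for words
$v_k,w_k$ of length $r$ on $\{0,2\}$. Take $\uA=(v_1\cdots v_J)_3$, so that
\[
 \frac{\uA}{3^{Jr}-1}=(0.\overline{v_1\cdots v_J})_3,
\]
and cut this expansion into blocks of length $r$. For $1\le k\le J$, the
block that ends at position $mk$ has rank $(J+1)k\equiv k \pmod J$, so it
is $v_k$. Adding $2\cdot3^{-mk}\uc_k$ turns this block into $w_k$ and
leaves the others unchanged.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:finite}}]
Put $J=\lceil Q^{1/3}\rceil$, $r=3J$ and $m=(J+1)r$. Then $Jm\ge Q$ and
$m=O(Q^{2/3})$. Lemma \ref{lemma:series} provides a point
$\zeta=\sum_{k\ge1}3^{-mk}\uc_k$ with $\uL_\zeta=\uP+O(m)$ on $[0,Q]$. As
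$2\cdot4^J\le(3^r-1)/2$, Lemma \ref{lemma:absorb} applies to
$\uc_1,\dots,\uc_J$. Let $\xi$ be the resulting point of $C^n$, and put
\[
 \eta=\frac{\uA}{3^{Jr}-1}+2\zeta.
\]
By Lemma \ref{lemma:stable}\,(ii), we have $\uL_\eta=\uL_\zeta+O(m)$.
Moreover, since $3^m\ge27^{J+1}$, we find
\[
 \|\xi-\eta\|\le4\sum_{k>J}(4\cdot3^{-m})^k
  \le8\,(4\cdot3^{-m})^{J+1}\le3^{-Jm}\le 3^{-Q}.
\]
Lemma \ref{lemma:stable}\,(i) then gives $\uL_\xi=\uP+O(m)$ on $[0,Q]$.
\end{proof}

\section{Proof of the second theorem}
\label{sec:global}

For $\xi\in C^n$ and an integer $b\ge0$, we write $3^b\xi=\uA+\eta$,
where $\uA\in\bZ^n$ is formed by the first $b$ digits of the coordinates
of $\xi$, and $\eta\in C^n$ by the remaining ones. We call $\eta$ the
\emph{tail of $\xi$ after position $b$}. By Lemma
\ref{lemma:stable}\,(ii), we have
\begin{equation}
 \label{eq:tail}
 \|\uL_\xi(q)-\uL_\eta(q)\|\le b \qquad (q\ge0).
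\end{equation}
This is useless when $q$ is comparable to $b$, and most of the work
below concerns that range. For $0\le t\le b$, put
\[
 \Lambda_t=\{\uy\in\bZ^{n+1}\,;\ y_0\equiv\uy'\cdot\uA \pmod{3^t}\}.
\]
The map $\ux\mapsto\uy=(3^bx_0+\ux'\cdot\uA,\,\ux')$ is an isomorphism
from $\bZ^{n+1}$ to $\Lambda_b$, and
\begin{equation}
 \label{eq:isometry}
 \|\ux\|_{\xi,q}=\|\uy\|_{\eta,q-b} \qquad (q\ge b).
\end{equation}

For $\uv\in\bR^{n+1}$ and $h\in\bR$, we denote by $\uv\vee h$ the point
with coordinates $\max\{v_j,h\}$. The following lemma says that a block
of random digits only lifts the smallest minima to a common level,
whether it is placed after or before given digits.

\begin{lemma}
\label{lemma:random}
Let $0\le a\le b\le q$ be integers with $q\ge2$. Let $\xi\in C^n$ be a
random point whose digits in positions $a+1,\dots,b$ are independent and
uniformly distributed in $\{0,2\}$, its other digits being fixed. Let
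$\eta$ be its tail after position $b$. With probability $1-O(q^{-2})$,
there are real numbers $h$ and $h'$ such that
\begin{itemize}
 \item[(i)] $\uL_\xi(q)=\uL_\xi(a)\vee h+O(\sqrt q\log q)$ \ if $b=q$;
 \item[(ii)] $\uL_\xi(q)=\uL_\eta(q-b)\vee h'+O(a+\sqrt q\log q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=\lceil\sqrt q\,\rceil$, $g=\lceil3\log_2q\rceil$ and
$r=\lfloor(b-a)/s\rfloor\le\sqrt q$. We may assume that $q$ is so large
that $g\le s$. In each case, we will define points
$\mu^{(0)},\dots,\mu^{(r)}$ of $\bR^{n+1}$ with non-decreasing
coordinates. For each $i<r$, we will show that
\begin{equation}
 \label{eq:step}
 \mu_j^{(i)}\le\mu_j^{(i+1)}
  \le\max\{\mu_j^{(i)},\,\mu_1^{(i)}+s\}+O(g)
 \qquad(1\le j\le n+1)
\end{equation}
with probability $1-O(2^{-g})$, the left inequality being clear. Then,
with probability $1-O(q^{-2})$, these estimates hold for all $i<r$. With
$h=\mu_1^{(r)}$, they yield
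\[
 \max\{\mu_j^{(0)},h\}\le\mu_j^{(r)}\le\max\{\mu_j^{(0)},h+s\}+O(rg),
\]
and so $\mu^{(r)}=\mu^{(0)}\vee h+O(\sqrt q\log q)$.

For (i), we take $\mu^{(i)}=\uL_\xi(a+is)$, so that
$\uL_\xi(q)=\mu^{(r)}+O(s)$. Fix $t=a+is$ with $i<r$, and condition on
the first $t$ digits of $\xi$. Let $\xi^*$ be the point obtained by
keeping only those digits, and let $\tau$ be the tail after position $t$.
Choose a non-zero $\ux\in\bZ^{n+1}$ for which $M=\|\ux\|_{\xi^*,t}$ is
minimal. By Lemma \ref{lemma:stable}\,(i), we have
$\log M=\mu_1^{(i)}+O(1)$. Moreover,
\[
 3^t\ell(\ux)=y+\ux'\cdot\tau
 \et
 M=\max\{|y|,\|\ux'\|\}
\]
for an integer $y$ which does not depend on $\tau$. We claim that
$3^t|\ell(\ux)|\ge3^{-g}M$ with probability $1-O(2^{-g})$. This is clear
if $\|\ux'\|\le M/(2n)$. Otherwise, $|x_k|>M/(2n)$ for some $k\ge1$. Once
the other coordinates of $\tau$ are fixed, the inequality can then fail
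only for $\tau_k$ in an interval of length $4n3^{-g}$. This leaves $O(1)$
choices for the first $g$ digits of $\tau_k$, and the claim follows.

Assume this inequality. Given $\uz\in\bZ^{n+1}$, let $d$ be the integer
obtained by rounding $\ell(\uz)/\ell(\ux)$ towards zero. Then
$|d|\le3^g\|\uz\|_{\xi,t}/M$ and $|\ell(\uz-d\ux)|\le|\ell(\ux)|$. So,
for the norm $\|\ \|_{\xi,t+s}$, both $\ux$ and $\uz-d\ux$ have size at
most
\[
 \max\big\{(1+3^g)\|\uz\|_{\xi,t},\ (n+1)3^sM\big\}.
\]
When $\uz$ runs through $j$ linearly independent points realizing the
first $j$ minima at $t$, these vectors span a space of dimension at least
$j$. This proves \eqref{eq:step}.

For (ii), we let $\mu^{(i)}$ consist of the logarithms of the minima of
$\Lambda_{is}$ for the norm $\|\ \|_{\eta,q-b}$, which is not random.
Then $\mu^{(0)}=\uL_\eta(q-b)$. Since
$3^{a+s}\Lambda_{rs}\subseteq\Lambda_b\subseteq\Lambda_{rs}$, Formula
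\eqref{eq:isometry} gives $\uL_\xi(q)=\mu^{(r)}+O(a+s)$. Fix $t=is$ with
$i<r$, and condition on the class of $\uA$ modulo $3^t$. This determines
$\Lambda_t$. Choose a shortest non-zero vector $\uy$ of $\Lambda_t$, and
put
\[
 \varphi(\uz)=3^{-t}(z_0-\uz'\cdot\uA)\in\bZ \qquad(\uz\in\Lambda_t).
\]
If $\uy'\equiv0 \pmod 3$, then $3\nmid\varphi(\uy)$, because
$\uy/3\notin\Lambda_t$. Otherwise, some $y_k$ with $k\ge1$ is prime to
$3$. Once the other coordinates of $\uA$ are fixed, the condition
$3^g\mid\varphi(\uy)$ then prescribes the digits of $A_k$ of weights
$3^t,\dots,3^{t+g-1}$. These digits are random because $t+g\le b-a$. So,
in both cases, $3^g\nmid\varphi(\uy)$ with probability at least
$1-2^{-g}$.

When this holds, there is for each $\uz\in\Lambda_t$ an integer $d$ with
$0\le d<3^s$ and $d\varphi(\uy)\equiv3^g\varphi(\uz) \pmod{3^s}$. Then
$3^s\uy$ and $3^g\uz-d\uy$ belong to $\Lambda_{t+s}$, and
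\eqref{eq:step} follows as before.
\end{proof}

We use this to join the points given by Theorem \ref{thm:finite}.

\begin{lemma}
\label{lemma:glue}
Let $(\uP_k)_{k\ge1}$ be systems, and let $(u_k)_{k\ge1}$ and
$(a_k)_{k\ge1}$ be sequences of integers with
\[
 u_1\ge2,\quad u_k^{5/4}\le a_k\le u_k^{4/3} \et u_{k+1}=ka_k.
\]
There are a totally irrational point $\xi\in C^n$ and real numbers
$h=h(q)$ such that, as $q\to\infty$,
\begin{equation}
 \label{eq:glue}
 \uL_\xi(q)=o(q)+
 \begin{cases}
  \uP_k(q-u_k)\vee h &\text{if $u_k\le q\le ku_k$,}\\
  \uP_k(q) &\text{if $ku_k\le q\le a_k$,}\\
  \uP_k(a_k)\vee h &\text{if $a_k\le q\le u_{k+1}$.}
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
As $u_k$ grows doubly exponentially, we have $ku_k=o(a_k)$. Let $\eta_k$
be the point that Theorem \ref{thm:finite} attaches to $\uP_k$ and
$Q=a_k$. In positions $u_k+1,\dots,a_k$, we give to $\xi$ the first
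$a_k-u_k$ digits of $\eta_k$. We choose all its other digits
independently at random. Since $a_k^{2/3}=o(u_k)$, Lemma
\ref{lemma:stable}\,(i) shows that the tail $\eta$ of $\xi$ after
position $u_k$ satisfies
\[
 \uL_\eta=\uP_k+o(u_k) \quad\text{on}\quad [0,a_k-u_k].
\]
By \eqref{eq:tail} and the Lipschitz property, we get
$\uL_\xi=\uP_k+O(u_k)$ on $[0,a_k]$. This gives the second case of
\eqref{eq:glue}.

For the other two cases, we may assume that $q$ is an integer. In the
first, we apply Lemma \ref{lemma:random}\,(ii) with $b=u_k$ and
$a=a_{k-1}=o(u_k)$. In the third, we apply Lemma
\ref{lemma:random}\,(i) with $a=a_k$ and $b=q$. Each time, we condition
on the digits outside positions $a+1,\dots,b$. As $\sum q^{-2}$
converges, the Borel--Cantelli lemma shows that \eqref{eq:glue} holds
almost surely. Finally, at $q=u_{k+1}$ we have $\uP_k(a_k)=o(q)$, so all
coordinates of $\uL_\xi(q)$ agree up to $o(q)$. By
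\eqref{eq:Minkowski}, the function $L_{\xi,1}$ is thus unbounded.
\end{proof}

Random digits make the uniform exponents trivial. To preserve these
exponents, we will instead join the pieces at places where $n$ of the
minima are very small, using the following fact.

\begin{lemma}
\label{lemma:cusp}
Suppose that $n\ge2$. Let $\eta$ be the tail of $\xi\in C^n$ after
position $b$. Then, for each $q\ge0$, we have
\[
 L_{\xi,n-1}(b+q)=O\big(1+L_{\xi,n}(b)+L_{\eta,n}(q)\big).
\]
\end{lemma}

\begin{proof}
Put $H=3^{1+L_{\xi,n}(b)+L_{\eta,n}(q)}$. By \eqref{eq:isometry}, the
lattice $\Lambda_b$ contains $n$ linearly independent points of norm
$O(H)$. Their signed minors of order $n$ form a non-zero vector
$\uw\in\bZ^{n+1}$ of norm $O(H^n)$ which is orthogonal to them. They
generate a subgroup of $\uw^\perp\cap\bZ^{n+1}$ whose index $d$ is the
greatest common divisor of these minors. Thus $d\le\|\uw\|$ and
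$d(\uw^\perp\cap\bZ^{n+1})\subseteq\Lambda_b$.

There are also linearly independent points
$\uz_1,\dots,\uz_n\in\bZ^{n+1}$ with $\|\uz_i\|_{\eta,q}\le H$, and
hence $\|\uz_i\|=O(H)$. If they all lie in $\uw^\perp$, we consider the
points $d\uz_i$. Otherwise, we may assume that $\uw\cdot\uz_n\neq0$, and
we consider
\[
 d\big((\uw\cdot\uz_n)\uz_i-(\uw\cdot\uz_i)\uz_n\big)\qquad(1\le i<n).
\]
In both cases, we obtain at least $n-1$ linearly independent points
$\uy\in\Lambda_b$ with $\|\uy\|_{\eta,q}\le H^{O(1)}$. We conclude by
\eqref{eq:isometry}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:global}}]
By Roy's theorem, there is a system $\uP$ such that $\uL_\theta-\uP$ is
bounded. Its first component $P_1$ is unbounded.

\smallskip
(i) For $1\le j\le n$, put $\psi_j=\liminf\sigma_j(\uP(q))/q$, so that
$\psi_j\le j/(n+1)$. Choose a sequence $(\tau_i)_{i\ge1}$ with
$\tau_1\ge2$ and $\tau_{i+1}\ge\tau_i^2$ such that each $\psi_j$ is a
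limit point of $\sigma_j(\uP(\tau_i))/\tau_i$. We apply Lemma
\ref{lemma:glue} with $\uP_k=\uP$ for all $k$, with $u_1$ large, and with
$a_k$ chosen as follows. The two intervals $(a,k(k+1)a)$ with
$a=\lceil u_k^{5/4}\rceil$ and $a=\lfloor u_k^{4/3}\rfloor$ are disjoint.
They lie in $[u_k,u_k^2)$, which contains at most one $\tau_i$. So one of
them contains no $\tau_i$, and we take for $a_k$ its left end point.

By \eqref{eq:glue}, we have $\uL_\xi(q)=\uP(q)+o(q)$ outside
\[
 E=\bigcup_{k\ge1}\big(a_k,\,k(k+1)a_k\big).
\]
Only $O(\log\log Q)$ of these intervals meet $[1,Q]$, so $E$ has
logarithmic density zero. As $E$ contains no $\tau_i$, we also get
$\liminf\sigma_j(\uL_\xi(q))/q\le\psi_j$.

For the reverse inequality, note that all cases of \eqref{eq:glue} have
the form $\uL_\xi(q)=\uv+o(q)$, where $\uv=\uP(q')\vee h$ and
$0\le q'\le q$. The coordinates of $\uv-\uP(q')$ are non-negative and
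non-increasing, and their sum is $q-q'+o(q)$. Hence
\[
 \sigma_j(\uv)\ge\sigma_j(\uP(q'))+\frac{j}{n+1}(q-q')-o(q)
  \ge\psi_jq-o(q).
\]
By \eqref{eq:exponents}, the points $\xi$ and $\theta$ thus have the same
ordinary exponents.

\smallskip
(ii) For $1\le j\le n$, put $\hat\psi_j=\limsup\sigma_j(\uP(q))/q$. Both
$P_1$ and $P_{n+1}$ have slope $1$ on arbitrarily remote intervals. By
(S3), we therefore have $P_n(q)=P_{n+1}(q)$ for arbitrarily large $q$,
and so $\hat\psi_n\ge1/2$. Moreover, given $\epsilon>0$, we can choose
$\alpha<\beta$ with $P_1(\alpha)>0$ such that $P_1$ has slope $1$ to the
right of $\alpha$, that $P_{n+1}$ has slope $1$ to the left of $\beta$,
and that
\[
 \Big|\max_{\alpha\le q\le\beta}\frac{\sigma_j(\uP(q))}{q}
   -\hat\psi_j\Big|\le\epsilon \qquad(1\le j\le n).
\]
We form a system $\uR$ which agrees with $\uP$ on $[\alpha,\beta]$. On
$[0,\alpha]$, we raise $R_{n+1},R_n,\dots,R_1$, in this order, from $0$
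to their values at $\alpha$. On $[\beta,\infty)$, we let $R_{n+1}$ alone
increase. For $j\le n$, the ratio $\sigma_j(\uR(q))/q$ is non-decreasing
on $(0,\alpha]$ and decreasing on $[\beta,\infty)$. So it attains its
maximum in $[\alpha,\beta]$.

Let $\epsilon=\epsilon_k$ tend to $0$ so slowly that
$\beta\le kP_1(\alpha)$ for all large $k$. Put $u_1=2$ and
$u_{k+1}=u_k+\lceil u_k^{4/3}\rceil$, and define
$\uP_k(q)=\rho\uR(q/\rho)$ where $\rho=k^2u_k/\alpha$. For large $k$, we
have $\rho\beta\le k^3u_k=o(u_{k+1})$, and the components of $\uP_k$
satisfy
\begin{equation}
 \label{eq:Pk}
 P_{k,n}(ku_k)=0,\quad
 P_{k,n}(u_{k+1})\le k^3u_k
 \et
 P_{k,1}(k^2u_k)\ge ku_k.
\end{equation}
In positions $u_k+1,\dots,u_{k+1}$, we give to $\xi$ the first digits of
the point that Theorem \ref{thm:finite} attaches to $\uP_k$ and
$Q=u_{k+1}-u_k$. Let $\eta$ be the tail of $\xi$ after position $u_k$. As
in the proof of Lemma \ref{lemma:glue}, we find
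\begin{equation}
 \label{eq:follow}
 \uL_\eta(ku_k)=\uP_k(ku_k)+o(u_k)
 \et
 \uL_\xi=\uP_k+O(u_k) \ \text{ on } [0,u_{k+1}].
\end{equation}
Together with \eqref{eq:Pk}, this shows that $L_{\xi,1}$ is unbounded.
It also shows that the maximum of $\sigma_j(\uL_\xi(q))/q$ on
$[ku_k,u_{k+1}]$ tends to $\hat\psi_j$.

It remains to bound this ratio on $[u_k,ku_k]$. By \eqref{eq:Pk} and
\eqref{eq:follow}, used for $k$ and for $k-1$, both $L_{\eta,n}(ku_k)$
and $L_{\xi,n}(u_k)$ are $o(u_k)$. If $n\ge2$, Lemma \ref{lemma:cusp}
then gives $L_{\xi,n-1}(ku_k)=o(u_k)$. Thus, for any $n$ and for
$u_k\le q\le ku_k$, we have $\sigma_j(\uL_\xi(q))=o(q)$ when $j<n$. Since
$L_{\xi,n}\le L_{\xi,n+1}$, we also have
\[
 \sigma_n(\uL_\xi(q))\le q/2+o(q)\le\hat\psi_nq+o(q).
\]
By \eqref{eq:exponents}, the points $\xi$ and $\theta$ thus have the same
uniform exponents.

\smallskip
(iii) By \eqref{eq:exponents}, the hypothesis means that $F(\theta)$
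contains the point $\gamma$ whose coordinates are all equal to $1/(n+1)$.
Given a small $\epsilon>0$, we can therefore choose $\alpha<\beta$ such
that $\uP(\alpha)/\alpha$ and $\uP(\beta)/\beta$ are within $\epsilon$ of
$\gamma$, and such that $\{\uP(q)/q\,;\,\alpha\le q\le\beta\}$ is within
Hausdorff distance $\epsilon$ of $F(\theta)$. Let $\epsilon=\epsilon_k$
tend to $0$ so slowly that $\beta\le k\alpha$ for all large $k$. We apply
Lemma \ref{lemma:glue} with $u_1$ large, with
$a_k=\lceil u_k^{5/4}\rceil$, and with the following systems $\uP_k$.

Put $\rho=a_k/\beta$ and $\uP_k(q)=\rho\uP(q/\rho)$ for $q\ge\rho\alpha$.
On $[0,\rho\alpha]$, we first bring all components from $0$ to
$\rho P_1(\alpha)$ in rounds. Each round raises them, from the last to
the first, by the same amount, at most $1$. Then, for $j=2,\dots,n+1$ in
turn, we raise one component from $\rho P_1(\alpha)$ to
$\rho P_j(\alpha)$, renumbering the components when they cross. The
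largest one moves last, so (S3) holds at $\rho\alpha$ and $\uP_k$ is a
system. By construction, we have
\[
 \uP_k(q)=q\gamma+O(\epsilon_kq+1)
 \quad\text{for $q\le\rho\alpha$ and for $q=a_k$.}
\]
For large $k$, we also have $\rho\alpha\ge a_k/k\ge ku_k$. So, in the
first and third cases of \eqref{eq:glue}, the coordinates of $\uL_\xi(q)$
agree up to $o(q)$, and $\uL_\xi(q)/q$ tends to $\gamma\in F(\theta)$.
The second case shows that the set
$\{\uL_\xi(q)/q\,;\,ku_k\le q\le a_k\}$ tends to $F(\theta)$ for the
Hausdorff distance. Hence $F(\xi)=F(\theta)$.
\end{proof}

\end{document}
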